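# Phase Coherence and Snake Instability of Dark-Bright Solitons in a Superfluid Bose-Fermi Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of coupled Bogoliubov-de Gennes and Gross-Pitaevskii equations have shown that a dark soliton in a Fermi superfluid can fill with bosons and remain phase coherent. It was suggested that the filling protects the soliton against snaking. We study the same equations analytically, for arbitrary masses, boson number and repulsive couplings, throughout the BCS-BEC crossover. An exact formula for the phase stiffness shows that coherence is never lost, even in the fully separated phase. It also shows that the soliton is always energetically unstable below an explicit transverse wave number. We then prove that the local density approximation is a lower bound on the energy of real planar configurations, which gives a criterion for positive surface tension. Finally we show that every soliton with a quasiparticle gap has an exponentially growing snake mode, barring one exact spectral coincidence. For nondegenerate local energy minima of positive tension there is no exception.

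## I. Introduction

Mixtures in which a Bose gas and a paired Fermi gas are both superfluid are available in experiments with ultracold atoms [1]. Their phase diagram contains a mixed phase, a fully separated phase, and a partially separated phase in which pure fermions coexist with a mixture [2]. Tylutki, Recati, Dalfovo and Stringari [3] solved coupled Bogoliubov-de Gennes (BdG) and Gross-Pitaevskii (GP) equations numerically for such a system. They found a coherent dark-bright soliton in the partially separated phase, and reported that coherence disappears at full separation. They also proposed that the bright component could stabilize the soliton against snaking. Their calculation was uniform in the transverse directions and could not test this proposal.

Dark solitons in pure Fermi superfluids [4] are observed to snake [5]. A hydrodynamic argument gives the growth rate at long wavelengths once the tension and mass of the soliton are known [6]. The instability has also been computed from the BdG equations at selected couplings [7], and from an effective field theory [8]. The effect of a filling depends on what the filling is. In Bose-Bose mixtures a bright component slows the instability [9], and in the immiscible case it acts as a mobile Josephson barrier [10]. In BdG simulations with a core of unpaired fermions, snaking is absent at large imbalance [11]. To our knowledge, neither the coherence nor the stability of the Bose-Fermi soliton has been established analytically.

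Here we treat both questions within the full nonlocal theory of Ref. [3], with no gradient expansion and no ansatz for the profile. We show that:

i) the two sides of the soliton have a nonzero Josephson coupling in all three phases, and its sign makes the soliton a saddle point of the energy;

ii) the local density approximation (LDA) bounds the surface tension from below;

iii) the soliton is dynamically unstable, apart from the possible exception specified in § VI.

We do not prove that solitons exist. The results apply to every solution of the type defined in § III, which is the type found in Refs. [3,4].

The first result rests on a positivity property due to time-reversal symmetry. Related properties are known for the linearized gap equation [12], for mean-field ground states of the attractive Hubbard model [13], and for Josephson junctions with prescribed pair potentials [14]. We use it around a self-consistent state with a node. The second result extends the sharp one-dimensional Lieb-Thirring inequality [15] to paired fermions. The third follows the idea of comparing two second variations, familiar for nonlinear Schrödinger equations [16]. In our case the fermions make both variations nonlocal and frequency dependent.

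In § II we recall the thermodynamics of the uniform mixture, and in § III we linearize the mean-field equations. Phase coherence is treated in § IV, the surface tension in § V, and the snake instability in § VI.

## II. Phase separation

We work at zero temperature and set $\hbar=2m_f=1$. The couplings $g_{bb}$ and $g_{bf}$ are positive, and $g_{bf}$ is the same for the two equally populated spin states. A uniform Fermi gas with pairing field $\Delta$ has the grand potential density

$$
\Phi(\Delta,\mu)=-\frac{\Delta^2}{8\pi a_{ff}}+\int\!\frac{d^3p}{(2\pi)^3}\Big[p^2-\mu-\sqrt{(p^2-\mu)^2+\Delta^2}+\frac{\Delta^2}{2p^2}\Big]. \tag{1}
$$

This is strictly convex in $\Delta^2$, and the pressure is $P(\mu)=-\min_\Delta\Phi$. Far from the soliton the gas has chemical potential $\mu_f$, order parameter $\Delta_0>0$ and density $n_0=P'(\mu_f)$.

Adding a uniform boson density $n$ at fixed $\mu_f$ changes the grand potential density by $w(n)-\mu_bn$. The function $w$ and the associated threshold $\mu_*$ are

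$$
w(n)=P(\mu_f)-P(\mu_f-g_{bf}n)+\tfrac12g_{bb}n^2,\qquad \mu_*=\inf_{n>0}\frac{w(n)}{n}. \tag{2}
$$

The pure Fermi phase is the stable uniform phase for $\mu_b\le\mu_*$. In the miscible regime the infimum is approached as $n\to0$, so that $\mu_*=g_{bf}n_0$. Otherwise $\mu_*<g_{bf}n_0$, and $\mu_*$ is the chemical potential at which pure fermions coexist with a mixture or with pure bosons.

At unitarity $P\propto\max(\mu,0)^{5/2}$ and $\mu_f=\eta E_F$, where $\eta$ is the Bertsch parameter. Since $P''$ is nondecreasing, miscibility is equivalent to $g_{bb}\ge g_{bf}^2P''(\mu_f)$, that is,

$$
\frac{n_0g_{bf}^2}{g_{bb}E_F}\le\frac{2\eta}{3}. \tag{3}
$$

For $\eta=0.59$ the threshold is $0.39$, in agreement with the numerical value $0.4$ of Ref. [3]. The estimate $0.6$ in the arXiv version of that work arises from $6\pi^2$ in place of $3\pi^2$ in its Eq. (2).

## III. Mean-field equations

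Let $\tau_j$ be the Pauli matrices in Nambu space and $\psi$ the bosonic order parameter. We define

$$
H=h\tau_3+\mathrm{Re}\Delta\,\tau_1-\mathrm{Im}\Delta\,\tau_2,\qquad h=-\nabla^2-\mu_f+V,\qquad V=g_{bf}|\psi|^2 .
$$

The grand potential is

$$
\begin{aligned}
\Omega&=\Omega_f+\int\Big[\frac{|\nabla\psi|^2}{2m_b}+\frac{g_{bb}}2|\psi|^4-\mu_b|\psi|^2\Big],\\
\Omega_f&=\mathrm{Tr}\,h-\tfrac12\mathrm{Tr}|H|+\int\frac{|\Delta|^2}{U},
\end{aligned} \tag{4}
$$

with $1/U=-1/(8\pi a_{ff})+\int d^3p/[(2\pi)^32p^2]$. The only ultraviolet divergence is that of the vacuum pair bubble, and $1/U$ cancels it. We always take the zero-range limit. The cutoff can then be placed on momentum, transverse momentum or imaginary frequency, provided that $1/U$ is regularized in the same way.

In terms of the Nambu density matrix $\Gamma$, the time-dependent BdG and GP equations are

$$
i\partial_t\Gamma=[H,\Gamma],\qquad \Delta(\mathbf r)=-U\Gamma_{12}(\mathbf r,\mathbf r),\qquad i\partial_t\psi=h_b\psi, \tag{5}
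$$

where $h_b=-\nabla^2/2m_b+g_{bb}|\psi|^2+g_{bf}n_f-\mu_b$.

By a *soliton* we mean a stationary solution in infinite space, with $\Gamma$ the projector on the negative spectrum of $H$, and with smooth real profiles such that:

- $\Delta(z)$ is odd, positive for $z>0$, and tends exponentially to $\pm\Delta_0$;
- $\psi(z)$ is even, positive and exponentially bound, with $\mu_b<g_{bf}n_0$.

The boson number per unit area is $N_b=\int\psi^2dz$. Since $h_b\psi=0$ and $\psi$ has no node, $h_b\ge0$. The pure dark soliton is included by dropping the bosonic variables.

### Small perturbations

Consider $\delta\Delta=(\alpha+i\beta)e^{st}$ and $\delta\psi=(u+iv)e^{st}$, with real $\alpha,\beta,u,v$ and $s\ge0$. We group them as $f_+=(\alpha,u)$ and $f_-=(\beta,v)$. The Hamiltonian changes by $We^{st}$, where

$$
W=(\alpha\tau_1+2g_{bf}\psi u\,\tau_3)-\beta\tau_2 .
$$

Choose real eigenfunctions of $H$. Let $m$ and $n$ label positive and negative energies, and put $E=E_m-E_n$. Then $W_{mn}=x_{mn}+iy_{mn}$, where $x$ is real and linear in $f_+$, and $y$ is real and linear in $\beta$.

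The first of Eqs. (5) gives $\delta\Gamma_{mn}=-W_{mn}/(E-is)$. For a second perturbation $W'$ of the same form we therefore have

$$
\tfrac12\mathrm{Tr}(W'\delta\Gamma)=-\sum_{mn}\frac{E(x'x+y'y)-s(x'y-y'x)}{E^2+s^2}. \tag{6}
$$

The GP equation gives $-sv=(h_b+2g_{bb}\psi^2)u+g_{bf}\psi\,\delta n_f$ and $su=h_bv$, with $\delta n_f=\mathrm{tr}\,\tau_3\delta\Gamma(\mathbf r,\mathbf r)$. Together with the linearized gap equation, these become

$$
L_+f_++Cf_-=0,\qquad L_-f_--C^\dagger f_+=0. \tag{7}
$$

The operators are defined by the forms

$$
\begin{aligned}
L_+[f_+]&=\int\frac{\alpha^2}{U}+\langle u,(h_b+2g_{bb}\psi^2)u\rangle-\sum_{mn}\frac{E\,x^2}{E^2+s^2},\\
L_-[f_-]&=\int\frac{\beta^2}{U}+\langle v,h_bv\rangle-\sum_{mn}\frac{E\,y^2}{E^2+s^2},\\
\langle f_+,Cf_-\rangle&=s\langle u,v\rangle+s\sum_{mn}\frac{xy}{E^2+s^2}.
\end{aligned} \tag{8}
$$

At $s=0$, the sum $L_+[f_+]+L_-[f_-]$ is the second-order change of $\Omega$. The transverse wave number $k$ is conserved, and we write $L_\pm(s,k)$ and $C(s,k)$ for the resulting operators on functions of $z$. A nonzero, square-integrable solution of Eq. (7) with $s>0$ is a dynamical instability.

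### The quasiparticle gap

Pure dark solitons are found numerically to have a minigap [4]. In fact, *a soliton without a gap is not even a local minimum of $\Omega$ among real planar profiles.*

To see this, fix the transverse energy $\epsilon=p_\perp^2$ and let $h_\epsilon=-\partial_z^2+\epsilon-\mu_f+V$. A real eigenspinor $(\phi_1,\phi_2)$ of energy $E_A$ gives $\phi=\phi_1-i\phi_2$ with $(h_\epsilon+i\Delta)\phi=E_A\phi^*$. Its partner $(-\phi_2,\phi_1)$ has energy $-E_A$. The matrix element of $\alpha\tau_1$ between the two is $x=\int\alpha\,\mathrm{Re}\,\phi^2dz$.

The bulk is gapped, so a vanishing gap means that $(h_{\epsilon_0}+i\Delta)\phi_0=0$ for some $\epsilon_0\ge0$ and some bound state $\phi_0$. This state is unique up to a factor. For $\epsilon$ just above $\epsilon_0$ there is then a level with $0<E_A\le\epsilon-\epsilon_0$, and with $\phi$ close to $\phi_0$ up to a phase.

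The function $\mathrm{Re}(e^{2i\chi}\phi_0^2)$ does not vanish identically for any $\chi$. If it did, $\phi_0$ would have a locally constant phase, and the imaginary part of its equation would give $\Delta\phi_0=0$. Hence there are two test functions $\alpha_1,\alpha_2$ for which $x_1^2+x_2^2$ is bounded below near $\epsilon_0$. For at least one of them $\sum x^2/E$ diverges at least as fast as $\int d\epsilon/(\epsilon-\epsilon_0)$, and $L_+(0,0)$ takes the value $-\infty$.

From now on we consider gapped solitons.

### Properties of the fluctuation operators

We need three facts.

(P1) The operators $L_\pm(s,k)$ increase with $s$. The operators $L_\pm(s,k)-L_\pm(0,k)$ and $C(s,k)$ are bounded and continuous in $s$, with norms $O(s^2)$ and $O(s)$. The dependence on $k$ is even and analytic.

(P2) For $k>0$, both $L_\pm(s,k)$ are strictly positive when $s$ is large enough. Both $L_\pm(0,k)$ are strictly positive when $k$ is large enough.

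(P3) The essential spectrum of $L_+(0,k)$ is strictly positive for $k\ge0$, and that of $L_-(0,k)$ is strictly positive for $k>0$.

To derive them, let $G(\omega)=(i\omega-H)^{-1}$, let $G_0$ be the same resolvent for the vacuum Hamiltonian $(1-\nabla^2)\tau_3$, and put $R_\omega=(1+|\omega|-\nabla^2)^{-1}$. We write $A\lesssim B$ when $A$ is at most a constant times $B$, and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

Since $E^2\ge4|E_mE_n|$, the gap gives

$$
\sum_{mn}|W_{mn}|^2/E^2\lesssim\|R_0^{1/2}WR_0^{1/2}\|_2^2\lesssim\int|W|^2 .
$$

With Eq. (8), this proves the statements about $s$ in (P1). The resolvent of a gapped operator decays exponentially [17], which here means

$$
|G(\mathbf r,\mathbf r';\omega)|\lesssim\frac{e^{-c\sqrt{1+|\omega|}\,|\mathbf r-\mathbf r'|}}{|\mathbf r-\mathbf r'|},\qquad c>0. \tag{9}
$$

The response (6) equals $\int\frac{d\omega}{4\pi}\mathrm{Tr}[W'G(\omega+s)WG(\omega)]$. Its kernel therefore decays exponentially, and its transverse Fourier transform is analytic. It is even in $k$ by rotational symmetry.

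For (P2), separate the term with two factors $G_0$. It vanishes in the density channel. In the pair channel it combines with $1/U$ into the inverse two-body $T$ matrix at three-momentum $q$,

$$
\frac1{8\pi}\Big[\sqrt{1+q^2/4\mp is/2}-\frac1{a_{ff}}\Big], \tag{10}
$$

whose real part enters $L_\pm$. By the resolvent identity and the gap, $R_\omega^{-1/2}GR_\omega^{-1/2}$ and $R_\omega^{-1}(G-G_0)R_\omega^{-1}$ are bounded uniformly in $\omega$. The remaining terms are thus controlled by

$$
\int d\omega\,\|R_{\omega\pm s}^{1/2}WR_\omega\|_2^2\lesssim\int d^3q\,\frac{|\hat W(\mathbf q)|^2}{\sqrt{1+q^2+s}}. \tag{11}
$$

The real part of (10) grows as $\sqrt{q^2+s}$, the GP terms are at least $k^2/2m_b$, and the remainder tends to zero as $s$ or $k$ grows. This proves (P2).

For (P3), note that $L_\pm$ differ from their bulk values by decaying GP potentials, and by terms that obey (11) and vanish as $|z|\to\infty$. These are relatively compact, so the essential spectrum is that of the bulk. There the bosons decouple and contribute $q^2/2m_b+g_{bf}n_0-\mu_b>0$. The pair part of $L_-$ is positive for $q\neq0$, by Eq. (14) below with $\Delta=\Delta_0$. The pair part of $L_+$ exceeds it by

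$$
\int\frac{d^3p}{(2\pi)^3}\frac{\Delta_0^2}{E_pE_{p+q}(E_p+E_{p+q})}>0,
$$

where $E_p$ is the bulk quasiparticle energy.

## IV. Phase coherence of solitonic solutions

For real $\Delta$, the matrix $\tau_2$ anticommutes with $H$, so that $\tau_2G\tau_2=-G^\dagger$. The static response to $\beta$ is therefore

$$
\sum_{mn}\frac{y^2}{E}=-\int\frac{d\omega}{4\pi}\mathrm{Tr}[\beta\tau_2G\beta\tau_2G]=\iint K(\mathbf r,\mathbf r')\beta(\mathbf r)\beta(\mathbf r'),
$$

with the symmetric, nonnegative kernel

$$
K(\mathbf r,\mathbf r')=\int\frac{d\omega}{4\pi}\sum_{i,j=1}^2|G_{ij}(\mathbf r,\mathbf r';\omega)|^2 . \tag{12}
$$

The same kernel appears in the gap equation. From $[\tau_3,H]=2i\Delta\tau_2$ we obtain $[\tau_3,G]=2iG\Delta\tau_2G$. Multiplying by $\tau_2$ and taking the Nambu trace gives

$$
\mathrm{tr}(G\Delta G^\dagger)(\mathbf r,\mathbf r)=-\mathrm{tr}\,\tau_1G(\mathbf r,\mathbf r).
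$$

The gap equation, $\Delta/U=-\int\frac{d\omega}{4\pi}\mathrm{tr}\,\tau_1G(\mathbf r,\mathbf r)$, thus reads

$$
\frac{\Delta(\mathbf r)}U=\int K(\mathbf r,\mathbf r')\Delta(\mathbf r')\,d^3r' . \tag{13}
$$

The identities for $G$ hold at each $\omega$, so they are compatible with a frequency cutoff.

Now take $v=0$ and $\beta=\Delta\theta$, and use Eq. (13) to eliminate $1/U$ from Eq. (8). With primes denoting values at $\mathbf r'$, the static form becomes

$$
L_-[\Delta\theta]=\frac12\iint K\,\Delta\Delta'\,|\theta-\theta'|^2 . \tag{14}
$$

This is the exact second-order energy of a phase modulation $\theta$. Its derivation is valid in any spin-independent potential.

The cutoff can be removed in Eq. (14), because Eq. (9) gives $K\lesssim e^{-c|\mathbf r-\mathbf r'|}/|\mathbf r-\mathbf r'|^4$. The phase may even jump at the node, since $|\Delta\Delta'|\lesssim|\mathbf r-\mathbf r'|^2$ for points on opposite sides. All integrals below are per unit area.

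Rotate the phases of the two sides by $\pm\delta\varphi/2$. Equation (14) gives

$$
\delta\Omega=-\tfrac12J\,\delta\varphi^2,\qquad J=2\iint_{z<0<z'}K\,|\Delta\Delta'| . \tag{15}
$$

*The coupling $J$ is strictly positive.* If it vanished, then at some fixed $\omega$ and $p_\perp$ the one-dimensional Green function $G(z,z')$ would vanish for all $z<0<z'$. It solves an ordinary differential equation in $z$, so it would vanish for all $z<z'$ whenever $z'>0$. Since $G(z,z')=G(z',z)^T$, it would vanish for all positive $z\neq z'$. This contradicts $(i\omega-H)G=\delta(z-z')$.

No finite layer of bosons can therefore make the two superfluids independent. The loss of coherence reported in Ref. [3] at full separation is a crossover to small $J$. Moreover, the energy has a strict maximum under this twist at phase difference $\pi$.

The same mechanism operates at finite $k$. Define the finite positive quantities

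$$
S=\sup_{\mathbf r}\int K|\Delta\Delta'|\,|\mathbf r-\mathbf r'|^2d^3r',\qquad
\ell=\frac2J\iint_{z<0<z'}K|\Delta\Delta'|\,(z'-z).
$$

Take $\beta=|\Delta|\zeta$, with $\zeta=e^{-\lambda|z|+ikx}$ and $0\le k\le\lambda$. This corresponds to $\theta=\mathrm{sgn}(z)\,\zeta$. For points on opposite sides we use $|\zeta+\zeta'|^2=2|\zeta|^2+2|\zeta'|^2-|\zeta-\zeta'|^2$, and find

$$
L_-[\beta]=\frac12\iint K|\Delta\Delta'|\,|\zeta-\zeta'|^2-2\iint_{z<0<z'}K|\Delta\Delta'|\,(|\zeta|^2+|\zeta'|^2).
$$

Convexity of the exponential gives $|\zeta-\zeta'|^2\le\frac12\lambda^2|\mathbf r-\mathbf r'|^2(|\zeta|^2+|\zeta'|^2)$. Since $\int|\zeta|^2dz=1/\lambda$, the first term is at most $\lambda S/2$. In the second term, $|\zeta|^2+|\zeta'|^2\ge2-2\lambda(z'-z)$. Hence

$$
L_-[\beta]\le-2J+\lambda\,(S/2+2J\ell). \tag{16}
$$

*Every gapped soliton can therefore lower its energy by a localized perturbation at every transverse wave number*

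$$
k<k_J=\frac{4J}{S+4J\ell}. \tag{17}
$$

The perturbation does not change $N_b$. The coupling that keeps the soliton coherent is also what makes it a saddle point.

## V. Surface tension

The surface tension $\sigma$ is the excess of $\Omega$ over its bulk value, per unit area. The LDA is not accurate on the scale of a soliton, but it turns out to be a bound. We show that for any smooth, real, periodic $\Delta(z)$ and $V(z)$, and for any $a_{ff}$,

$$
\Omega_f[\Delta,V]\ \ge\ \int\Phi\big(\Delta(z),\mu_f-V(z)\big)\,dz . \tag{18}
$$

Integrals and one-dimensional traces are taken per period. Uniform fields give equality.

**Reduction to normal gases.** Let $d\nu(t)=\frac12(1+t^2)^{-3/2}dt$. This is a probability measure on the real line with zero mean, and $\int|a+tb|\,d\nu=\sqrt{a^2+b^2}$ for real $a,b$.

Let $A$ and $B$ be Hermitian matrices. Work in an eigenbasis of the unitary factor in the polar decomposition of $A+iB$. Then

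$$
\mathrm{tr}|A+iB|\le\sum_j|A_{jj}+iB_{jj}|=\int d\nu\sum_j|A_{jj}+tB_{jj}|\le\int d\nu\,\mathrm{tr}|A+tB| .
$$

The positive eigenvalues of $H$ at transverse energy $\epsilon$ are the singular values of $h_\epsilon+i\Delta$. With $[a]_-=\max(-a,0)$, we obtain

$$
\mathrm{tr}\big(h_\epsilon-|h_\epsilon+i\Delta|\big)\ge-2\int d\nu(t)\,\mathrm{tr}[h_\epsilon+t\Delta]_- . \tag{19}
$$

To pass from matrices to operators, restrict each Bloch sector to finitely many plane waves and then remove the restriction. The restriction can only decrease $\mathrm{tr}[\,\cdot\,]_-$. For the semiclassical values of the two sides, Eq. (19) is an equality.

**The Lieb-Thirring bound.** The transverse measure is $d\epsilon/4\pi$, and we cut it off at $\epsilon=\Lambda$. We have $2\int_0^\Lambda[a+\epsilon]_-d\epsilon=[a]_-^2-[a+\Lambda]_-^2$. This leads us to define

$$
D(Y)=\frac{8}{15\pi}\int[Y]_-^{5/2}dz-\mathrm{tr}\,[-\partial_z^2+Y]_-^2 ,
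$$

in which the first term is the semiclassical value of the second.

The Lieb-Thirring inequality for the second moment in one dimension states that $D(Y)\ge0$ for potentials on the line with $[Y]_-\in L^{5/2}$ [15]. It also holds per period for periodic $Y$. Indeed, one can apply it to $M$ periods with Dirichlet walls, which only raise the eigenvalues, and let $M\to\infty$.

Now integrate Eq. (19) over $\epsilon$ and subtract its semiclassical version. The term $\Delta^2/U$ cancels, and we find

$$
\Omega_f-\int\Phi\,dz\ge\frac1{4\pi}\limsup_{\Lambda\to\infty}\int d\nu(t)\,\big[D(Y_t)-D(Y_t+\Lambda)\big], \tag{20}
$$

where $Y_t=V-\mu_f+t\Delta$. It remains to show that the second term disappears.

**Removal of the cutoff.** Given a density $\rho(z)\ge0$, let $\xi(z)=\int_0^z\rho$. The trial density matrix

$$
\gamma(z,z')=\sqrt{\rho(z)\rho(z')}\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{iq[\xi(z)-\xi(z')]}
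$$

is a Fermi sea in the coordinate $\xi$, as in the construction of March and Young [18]. It satisfies $0\le\gamma\le1$, has density $\rho$, and has kinetic energy density $\pi^2\rho^3/3+(\partial_z\sqrt\rho)^2$. With $b=-Y-\epsilon$, the variational principle gives

$$
-\mathrm{tr}[-\partial_z^2+Y+\epsilon]_-\le\int\Big[\frac{\pi^2}3\rho^3-b\rho+(\partial_z\sqrt\rho)^2\Big]dz .
$$

For any $\delta>0$, choose $\pi\rho=\sqrt b$ where $b\ge\delta$, $\pi\rho=b^2\delta^{-3/2}$ where $0\le b\le\delta$, and $\rho=0$ elsewhere. The first two terms exceed their semiclassical minimum only where $0<b<\delta$, and there by $O(\delta^{3/2})$. The integral of the last term over $\epsilon$ is $O((\partial_zY)^2\delta^{-1/2})$. Thus

$$
D(Y)\lesssim\int\big[\delta^{5/2}+(\partial_zY)^2\delta^{-1/2}\big]dz .
$$

The choice $\delta=(1+|t|)^{2/3}$ gives $D(Y_t+\Lambda)\lesssim(1+|t|)^{5/3}$, uniformly in $\Lambda$. For large $\Lambda$ this quantity vanishes unless $|t|\gtrsim\Lambda$. Its integral against $d\nu$ is therefore $O(\Lambda^{-1/3})$, and Eq. (18) follows.

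**Application to the soliton.** Apply Eq. (18) to an array of solitons and antisolitons, and let their spacing tend to infinity. For a pure dark soliton the result is

$$
\sigma\ge\int\big[\Phi(\Delta,\mu_f)+P(\mu_f)\big]dz>0 .
$$

With bosons, we use $\Phi\ge-P$ and add the GP energy to obtain

$$
\sigma\ge\int\Big[\frac{(\partial_z\psi)^2}{2m_b}+w(\psi^2)-\mu_b\psi^2\Big]dz .
$$

By Eq. (2), $w(n)-\mu_*n\ge0$. The inequality between the arithmetic and geometric means then gives

$$
\sigma\ \ge\ 2\int_0^{n_{\max}}\!\sqrt{\frac{w(n)-\mu_*n}{2m_b\,n}}\;dn-(\mu_b-\mu_*)N_b , \tag{21}
$$

where $n_{\max}=\max\psi^2$. The integral is strictly positive.

*The tension is therefore positive whenever $\mu_b\le\mu_*$,* that is, whenever the surrounding Fermi gas is thermodynamically stable. In the miscible regime this condition holds for every soliton, because $\mu_b<g_{bf}n_0=\mu_*$. In the two separated regimes, Eq. (21) also gives an explicit range of supersaturation in which $\sigma$ stays positive.

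Equation (18) has a further consequence. A real periodic planar state with modulated $\Delta$ or $\psi$ has a higher grand potential than the best uniform phase. Bosons with spin-independent coupling thus cannot produce a planar Larkin-Ovchinnikov ground state.

## VI. Snake instability in the BCS-BEC crossover

A saddle point of the energy need not be dynamically unstable, so we return to Eq. (7). We restrict it to the invariant *snake sector*, in which $\alpha,\beta$ are even in $z$ and $u,v$ are odd. This sector contains the translation mode $f_0=(\partial_z\Delta,\partial_z\psi)$ and the trial function of Eq. (16). Let $e_\pm(k)$ be the bottom of the spectrum of $L_\pm(0,k)$ in this sector.

We first show that *if $e_+(k)\,e_-(k)<0$ at some $k>0$, then there is a growing mode at that $k$.*

Suppose that $e_+>0>e_-$. By (P1), $L_+(s,k)$ is invertible for all $s\ge0$. Equation (7) reduces to $Q(s)f_-=0$, with

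$$
Q(s)=L_-(s,k)+C^\dagger L_+(s,k)^{-1}C . \tag{22}
$$

The bottom of the spectrum of $Q(s)$ is continuous in $s$. It is negative at $s=0$, where $C=0$, and it is positive at large $s$ by (P2). It therefore vanishes at some $s>0$. Since $Q(s)\ge L_-(0,k)$, property (P3) and the min-max principle show that this zero is an eigenvalue. Its eigenfunction $f_-$, together with $f_+=-L_+^{-1}Cf_-$, solves Eq. (7).

If $e_->0>e_+$, the same argument applies to $L_++CL_-^{-1}C^\dagger$.

### Arbitrary gapped solitons

Let $k_c=\sup\{k:e_-(k)<0\}$. Equation (17) and (P2) give $k_J\le k_c<\infty$.

If $e_+(k_c)>0$, then $e_+$ is positive near $k_c$. The criterion is met at the points near $k_c$ where $e_-<0$.

If $e_+(k_c)<0$, consider $k$ slightly above $k_c$, where $e_+<0\le e_-$. By (P1) and (P3), $L_-(0,k)$ is an analytic Fredholm family for $k>0$. It is invertible at large $k$, so it has a kernel only at isolated values of $k$. At all other points just above $k_c$ we have $e_->0$, and the criterion is met again.

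We conclude that *every gapped soliton has an exponentially growing snake mode, unless $e_+(k_c)=0$.* The exception would require the amplitude and phase stiffnesses to become singular at exactly the same wave number.

### Solitons that minimize the energy locally

Suppose now that the soliton is a local minimum among real planar profiles at fixed $N_b$, and is nondegenerate apart from translation. Variations in the snake sector preserve $N_b$ to first order. In that sector we thus have $L_+(0,0)\ge0$, with kernel spanned by $f_0$. The soliton is gapped, as shown in § III, and the zero eigenvalue is isolated by (P3).

Rotational invariance fixes how this eigenvalue moves with $k$. Displace both profiles by $z\to z+Z(x)$. Because the soliton is stationary, the second-order energy is $L_+[f_0Z]$. By (P1), for slowly varying $Z$ it equals $\kappa\int(\partial_xZ)^2$, where

$$
\langle f_0,L_+(0,k)f_0\rangle=\kappa k^2+O(k^4).
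$$

A constant slope $\vartheta$ gives a rotated soliton, compressed by the factor $\sqrt{1+\vartheta^2}$. By stationarity, the compression changes its tension only at order $\vartheta^4$. Its area grows by the factor $\sqrt{1+\vartheta^2}$. Hence $\kappa=\sigma/2$, and first-order perturbation theory gives

$$
e_+(k)=\frac{\sigma k^2}{2\|f_0\|^2}+O(k^4). \tag{23}
$$

If $\sigma>0$, then $e_+>0>e_-$ at all small $k>0$, and the criterion applies.

We can also bound the rate. Evaluate $Q(s)$ on the trial function of Eq. (16) with $\lambda=k_J/2$. Property (P1) and Eq. (23) show that the result is at most $-J+c_1s^2/k^2$ at small $k$, for a constant $c_1>0$. The bottom of the spectrum of $Q(s)$ is therefore negative for $s<k\sqrt{J/c_1}$.

Thus *a nondegenerate local minimum with $\sigma>0$ is dynamically unstable at every sufficiently small $k>0$, with growth rate*

$$
s(k)\ \ge\ k\sqrt{J/c_1}. \tag{24}
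$$

No condition at $k_c$ is needed here. Nor is any assumption needed on the sign of the inertial mass, to which the bosons add a positive term $m_bN_b$. By § V, Eq. (24) holds for all such minima in the following cases, at any $a_{ff}$:

i) pure dark solitons;

ii) dark-bright solitons in the miscible regime;

iii) dark-bright solitons in the partially or fully separated regime, whenever the right-hand side of Eq. (21) is positive, and in particular for $\mu_b\le\mu_*$.

A nondegenerate local minimum could escape both instability results only if $\mu_b>\mu_*$, $\sigma\le0$ and $e_+(k_c)=0$ held together. We have not excluded this coincidence. Such a soliton would still be energetically unstable, by Eq. (17).

## VII. Conclusions

Within the coupled BdG and GP theory, the coherence of a dark-bright soliton and its snake instability both follow from the positive kernel (12). The coherence found numerically in the partially separated phase [3] extends to all three phases, to any boson number and mass ratio, and to the whole BCS-BEC crossover. The same coupling makes the soliton energetically unstable at all $k<k_J$. Apart from the coincidence described in § VI, it also produces an exponentially growing mode in every gapped soliton.

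Bosons with spin-independent coupling therefore do not remove the snake instability in an unconfined superfluid. They may still prolong the lifetime considerably, since $J$ is expected to be very small for a thick layer of pure bosons. A narrow trap can also exclude the unstable wave numbers.

The positivity of $K$ relies on the anticommutation of $H$ with $\tau_2$. A spin imbalance or a spin-dependent Bose-Fermi coupling breaks this relation. This is consistent with the suppression of snaking found for polarized cores [11], and it identifies spin-dependent mixtures as the place to look for a stable planar dark-bright soliton.
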